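\documentclass[twoside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\FM}{\mathbf{M}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\na}{\nabla}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\pa}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
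\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\jv}{\langle\xi\rangle}
\newcommand{\jx}{\langle x\rangle}

\begin{document}

\title[The Vlasov-Poisson-Landau system]{Global solutions of finite free energy to the one-species Vlasov-Poisson-Landau system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Vlasov-Poisson-Landau system, free energy, nonconstant background, screened potential, asymptotic stability}
\subjclass[2020]{35Q83, 35Q84; 35B35, 35B40}

\begin{abstract}
We construct global solutions to the one-species Vlasov-Poisson-Landau system in $\R^3$, Coulomb interaction included, for bounded measurable data with polynomial velocity decay and finite free energy. The data need not be neutral, integrable in space, or of small amplitude. For a constant ion background the free energy may be arbitrarily large, provided that the datum is sufficiently close to the Maxwellian in $L^1$ over every unit ball. For small free energy, the background may be any bounded profile that has an equilibrium with bounded potential. The solutions converge uniformly to equilibrium.
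\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Vlasov-Poisson-Landau (VPL) system describes charged particles that interact through grazing collisions and through their own electric field. For two species, Guo \cite{Guo-VPL} constructed global solutions near a Maxwellian in a periodic box, and Strain-Zhu \cite{SZ} and Wang \cite{Wa} treated the whole space. See \cite{DD,CDL,DGO} for low regularity, polynomial tails and boundaries on bounded spatial domains.

For one species in $\R^3$ the field is much more weakly damped. Duan, Yang and Zhao \cite{DYZ} proved global existence over a constant ion background for neutral perturbations that are small in a Gaussian weighted $H^8$ norm and in a weighted $L^2_\xi(L^1_x)$ norm. Lei, Xiong and Zhao \cite{LXZ} removed the neutrality and lowered the regularity, and Lei, Wan and Zhao \cite{LWZ} weakened the velocity weight. These results concern perturbations that are small in Sobolev norms, and they rest on decay rates for the field. Nonconstant backgrounds were studied in \cite{DY} for the Vlasov-Poisson-Boltzmann system and in \cite{TWW} for the Navier-Stokes-Poisson system. Large amplitudes with small entropy were treated in \cite{DHWY,JWX} for cutoff Boltzmann collisions. In this paper we prove global existence for the VPL system with no condition at spatial infinity other than finite free energy.

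The Cauchy problem for electrons over an ion background $n(x)$ reads
\begin{equation}\label{cp}
\left\{\begin{aligned}
&\pa_tf+\xi\cdot\na_xf+\na_x\phi\cdot\na_\xi f=Q(f,f),\qquad x,\xi\in\R^3,\\
&\De_x\phi=\int_{\R^3}f\,d\xi-n(x),\qquad f|_{t=0}=f_0.
\end{aligned}\right.
\end{equation}
For $-3\le\ga\le-2$ let $B(\xi)=|\xi|^\ga(|\xi|^2I-\xi\otimes\xi)$ and $A[f]=B*_\xi f$. The Landau operator is
\[
Q(f,u)=\na_\xi\cdot\big(A[f]\na_\xi u-u\,\na_\xi\cdot A[f]\big)=A[f]:\na_\xi^2u+\bar c[f]u .
\]
Here $\bar c[f]=2(\ga+3)|\cdot|^\ga*f$ if $\ga>-3$, and $\bar c[f]=8\pi f$ in the Coulomb case $\ga=-3$. On the background we assume only that
\begin{equation}\label{bg}
0\le n\in L^\infty(\R^3),\qquad \inf_{x}\int_{|y-x|\le R}n(y)\,dy>0\quad\text{for some }R.
\end{equation}
Thus $n$ may be large or discontinuous, may vanish on open sets, and need not have a limit at infinity. By Lemma \ref{lem.st}, the second condition in \eqref{bg} is necessary and sufficient for
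\begin{equation}\label{pb}
\De_x\phi_*=e^{\phi_*}-n
\end{equation}
to have a bounded solution. With $\FM=(2\pi)^{-3/2}e^{-|\xi|^2/2}$ and $\rho_*=e^{\phi_*}$, the equilibrium is $f_*=\rho_*\FM$. If $n\equiv1$, then $f_*=\FM$.

We use the notation
\[
g=f-f_*,\quad \rho=\int g\,d\xi,\quad j=\int\xi g\,d\xi,\quad h=f\log\frac f{f_*}-f+f_*,
\]
and define the free energy by
\[
\CH(f)=\iint h\,dxd\xi+\frac12\int|E|^2dx .
\]
Here $E$ is the gradient field in $L^2$ with $\na_x\cdot E=\rho$, and $\CH=\infty$ if there is no such field. The force in \eqref{cp} is $\na_x\phi=\na_x\phi_*+E$.

Fix $m>5$. A \emph{solution} is a weak-$*$ continuous function $t\mapsto f(t)\ge0$, with $\|\jv^mf(t)\|_\infty+\CH(f(t))$ locally bounded, which satisfies \eqref{cp} in distributions. For this purpose $Q(f,f)$ is written as $\na_\xi^2:(fA[f])-2\na_\xi\cdot(f\,\na_\xi\cdot A[f])$. A solution is \emph{classical} where $f$, $\na_\xi f$, $\na^2_\xi f$ and $(\pa_t+\xi\cdot\na_x)f$ are continuous.

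\begin{theorem}\label{thm}
Let $-3\le\ga\le-2$, let $n$ satisfy \eqref{bg}, and let $5<k<m$. For all $K,H,\tau,\de>0$ there is $\eps>0$ with the following property. Let $f_0$ be measurable with
\[
0\le f_0\le K\jv^{-m},\qquad \CH(f_0)\le H,
\]
and assume one of the following two conditions:
\begin{itemize}
\item[(A)] $\CH(f_0)\le\eps$;
\item[(B)] $n\equiv1$, $k>17$, and $\displaystyle\sup_{x_0}\int_{|x-x_0|\le1}\int_{\R^3}|f_0-\FM|\,d\xi dx\le\eps$.
\end{itemize}
Then \eqref{cp} has a global solution with the properties below, where $C_0$ depends only on $\ga,n,k,m$.

\smallskip\noindent{\rm(i)} For all $t\ge0$, $\ 0\le f(t)\le C_0(1+K)e^{C_0H}\jv^{-m}$ and $\CH(f(t))\le\CH(f_0)$.

\smallskip\noindent{\rm(ii)} The solution is classical for $t>\tau$. The quantity $\|\jv^kg(t)\|_\infty+\|E(t)\|_\infty$ is at most $\de$ for $t\ge\tau$ and tends to zero as $t\to\infty$. Moreover,
\begin{equation}\label{decay}
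\int_\tau^\infty\!\!\int_{\R^3}\Big(\int|g|\,d\xi+|E|\Big)^{10/3}dxdt\le C_0(1+H)\CH(f_0).
\end{equation}
In case {\rm(B)}, $\CH(f(t))\to0$ as well.

\smallskip\noindent{\rm(iii)} Suppose in addition that $f_0\in C^\al(\R^6)$ for some $0<\al<1$, that $\jv^lf_0$ is bounded for every $l$, and that $\inf_{x,|\xi|\le1}f_0>0$. Then $f$ is classical for all $t>0$, and it is the only solution with $\na_\xi f\in L^2_{\rm loc}([0,\infty)\times\R^6)$.
\end{theorem}

The small data $\FM+\FM^{1/2}u_0$ of \cite[Theorem 1.1]{DYZ} satisfy (A) and the assumptions of (iii). Indeed, $u_0$ is small in $L^2\cap W^{1,\infty}$, $h\le u_0^2$, and $\rho$ is small in $L^1\cap L^2$. Theorem \ref{thm} also admits discontinuities, vacuum and perturbations of any amplitude $K$, and in case (B) any free energy $H$.

Some questions remain. We do not prove uniqueness for merely bounded data, and we do not know whether (B) suffices for every background \eqref{bg}. The rate $t^{-3/4}$ of \cite{DYZ} uses spatial localization and is not claimed here; \eqref{decay} takes its place.

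The main difficulty is that an electron of speed $V\gg1$ loses energy in Coulomb collisions only at the rate $V^{-1}$, so that a weak field can accelerate it indefinitely, cf.~\cite{HHJW}. In \cite{DYZ} this is prevented by a time-dependent weight together with a decay rate for the field. The free energy gives much less, roughly $E,j\in L^2_t(L^6_x)$. We therefore measure the energy of an electron of speed $V=|\xi|$ with the potential \emph{screened at distance $V$}:
\[
\CE=\tfrac12V^2-\phi_*+(V^{-2}-\De_x)^{-1}\rho .
\]
This is a velocity-dependent version of Guo's potential weight \cite{Guo-VPL}. The principal part of the derivative of $\CE$ along trajectories is bounded by
\[
CV^{1/2}\|(E,j)\|_6\le\ka V^{-1}+C_\ka V^2\|(E,j)\|_6^2 .
\]
The first term has exactly the size of the Coulomb friction, and the second is an integrable multiple of $\CE$.

Three further points enter the proof. The macroscopic dissipation is obtained by a splitting in time frequency, which commutes with an arbitrary background. Vacuum is removed by a De Giorgi iteration that does not presuppose ellipticity. Finally, for $n\equiv1$ the flux of free energy through a logarithmic cutoff is small uniformly in time, so that a large but dilute free energy cannot concentrate.

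Section \ref{sec2} collects linear tools and solves a regularized problem locally in time. Section \ref{sec3} contains the a priori estimates, and Section \ref{sec4} the proof of Theorem \ref{thm}.

\medskip
\noindent{\bf Notations.} We write $\jv=(1+|\xi|^2)^{1/2}$, $\|\cdot\|_p$ for $L^p$ norms, $\BB_R$ for the ball of radius $R$ about the origin, and $u'=u(\xi')$. H\"older norms are Euclidean. We set $\Pi=\na_x\De_x^{-1}\na_x\cdot$ and $\CT=\pa_t+\xi\cdot\na_x+\na_x\phi_*\cdot\na_\xi$, so that $\CT f_*=0$. The function $\varphi\in C_c^\infty(-2,2)$ satisfies $0\le\varphi\le1$ and equals $1$ on $[-1,1]$. Positive constants $C$ (large) and $\ka$ (small) may always depend on $\ga,n,k,m$.

\section{Preliminary}\label{sec2}

We begin with the equilibrium and with some elementary bounds.

\begin{lemma}\label{lem.st}
Let $0\le n\in L^\infty$. Then \eqref{pb} has a bounded solution if and only if \eqref{bg} holds. This solution is unique, and $\na_x\phi_*$ is bounded and H\"older continuous.
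\end{lemma}

\begin{proof}
If $\phi_*$ is bounded, testing \eqref{pb} with $\varphi(|\cdot-x|/R)$ gives $\int_{|y-x|\le2R}n\ge\ka R^3-CR$.

Conversely, let $\La=\|n\|_\infty$ and $u=(1-\De)^{-1}n$. By \eqref{bg}, $0<\inf u\le u\le\La$. For large $C$, the function $\underline\phi=u-C$ satisfies $e^{\underline\phi}\le u$, hence $\De\underline\phi\ge e^{\underline\phi}-n$. On the set $\{\underline\phi\le\phi\le\log\La\}$, the map $\phi\mapsto(\La-\De)^{-1}(\La\phi-e^\phi+n)$ preserves order, maps the set into itself, and is a contraction in $L^\infty$. This gives existence. The same contraction with larger $\La$ gives uniqueness. The last assertion follows from $\phi_*,\De\phi_*\in L^\infty$.
\end{proof}

Let $\si(\xi)=\jv^\ga(\jv^2I-\xi\otimes\xi)$. Then $\jv^\ga I\le\si\le I$ and $\si\xi=\jv^\ga\xi$.

\begin{lemma}\label{lem.co}
Let $0\le f\le K\jv^{-k}$ with $k>5$. The following hold with constants depending on $K$.

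\noindent{\rm(i)} $|\na_\xi A[f]|+\bar c[f]\le C$ and $0\le A[f]\le C\si$. If $f\ge\ell$ on a subset of $\BB_1$ of measure at least $\ell>0$, then $A[f]\ge\ka_\ell\,\si$.

\noindent{\rm(ii)} $(\sqrt f-\sqrt{f_*})^2\le h\le C\jv^2(\sqrt f-\sqrt{f_*})^2$, $\ f\log^2(f/f_*)\le C\jv^2h$, and
\[
\int\jv^kg^2d\xi+\Big(\int\jv|g|\,d\xi\Big)^2\le C\int h\,d\xi .
\]
\end{lemma}

\begin{proof}
(i) The first bound follows from $f\in L^1_\xi\cap L^\infty_\xi$. For $|e|=1$,
\[
A[f]e\cdot e=\int|\xi-\xi'|^\ga|(\xi-\xi')\times e|^2f'd\xi',\qquad \si e\cdot e=\jv^\ga(1+|\xi\times e|^2).
\]
The region $|\xi-\xi'|\le\jv/2$ contributes at most $C\jv^{\ga+5-k}$. Its complement contributes at most $C\jv^\ga\int(|\xi\times e|^2+|\xi'|^2)f'd\xi'$. For the lower bound, note that on $\BB_1$ the quantity $|(\xi-\xi')\times e|$ is at least $|\xi\times e|-1$, and that it exceeds $s$ outside a set of measure $Cs^2$.

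(ii) Put $s=f/f_*\le Ce^{|\xi|^2/2}$ and $\Theta=s\log s-s+1$. The pointwise bounds follow from
\[
(\sqrt s-1)^2\le\Theta\le C(1+\log_+s)(\sqrt s-1)^2,\qquad s\log^2s\le C(1+\log_+s)\Theta .
\]
They give $g^2\le2(f+f_*)h$, and the Cauchy-Schwarz inequality concludes.
\end{proof}

Splitting the kernel at a suitable radius gives
\begin{equation}\label{riesz}
\big\||x|^{-2}*u\big\|_\infty\le C_q\|u\|_q^{q/3}\|u\|_\infty^{1-q/3},\qquad 1\le q<3 .
\end{equation}
In particular $\|E\|_\infty\le C\|\rho\|_2^{2/3}\|\rho\|_\infty^{1/3}$ is bounded in terms of $K$ and $\CH(f)$.

Next consider the linear equation
\begin{equation}\label{lin}
\pa_tu+\xi\cdot\na_xu=\na_\xi\cdot(\sfa\na_\xi u)+\sfb\cdot\na_\xi u+\sfc u,
\end{equation}
where $\sfa=\sfa^T\ge0$ and $\sfa$, $\na_\xi\sfa$, $\jv^{-1}\sfb$, $\na_\xi\cdot\sfb$, $\sfc$ are bounded. Weak solutions and subsolutions are understood to be locally bounded, with $\na_\xi u\in L^2_{\rm loc}$. We use three standard facts.

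First, the chain rule holds, as one sees by mollifying in $(t,x)$.

Second, the \emph{comparison principle} holds: a subsolution that is bounded above and initially nonpositive stays nonpositive. To see this, test the inequality for $u_+^2$ with
\[
\varsigma_L=\big(1+L^{-2}(|x|^2+|\xi|^2)\big)^{-4},
\]
move all derivatives onto $\varsigma_L$, and apply Gronwall's lemma. This works because, for $L\ge1$,
\begin{equation}\label{cut}
\jv|\na_{x,\xi}\varsigma_L|+|\na^2_\xi\varsigma_L|\le o_L\,\varsigma_L,\qquad o_L\le C,\quad o_L\to0\text{ pointwise as }L\to\infty .
\end{equation}

Third, if $\sfa$ is locally uniformly elliptic, the energy estimate bounds $\na_\xi u$ in $L^2_{\rm loc}$ by $\|u\|_\infty$. Smoothing the coefficients then yields a bounded weak solution for bounded data, and it is unique by comparison.

We also need two known interior estimates. Let $\CQ_r=(-r^2,0]\times\BB_{r^3}\times\BB_r$.

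\begin{lemma}\label{lem.reg}
Let $\La^{-1}I\le\sfa\le\La I$ and $|\sfb|\le\La$ in $\CQ_1$.

\noindent{\rm(i) (\cite{GIMV})} There are $\beta,C>0$, depending only on $\La$, such that every bounded weak solution of $\pa_tu+\xi\cdot\na_xu=\na_\xi\cdot(\sfa\na_\xi u)+\sfb\cdot\na_\xi u+s$ in $\CQ_1$ satisfies
\[
\|u\|_{C^\beta(\CQ_{1/2})}\le C\big(\|u\|_{L^\infty(\CQ_1)}+\|s\|_{L^\infty(\CQ_1)}\big).
\]

\noindent{\rm(ii) (\cite{IM}, see also \cite{HS})} Let also $\|(\sfa,\sfb)\|_{C^\beta(\CQ_1)}\le\La$ with $0<\beta<1$, and let $u$ be a smooth solution of $\pa_tu+\xi\cdot\na_xu=\sfa:\na^2_\xi u+\sfb\cdot\na_\xi u+s$ in $\CQ_1$. Then $\na_\xi u$, $\na_\xi^2u$ and $(\pa_t+\xi\cdot\na_x)u$ are bounded in $C^{\beta/3}(\CQ_{1/2})$ by $C_{\La,\beta}(\|u\|_{L^\infty(\CQ_1)}+\|s\|_{C^\beta(\CQ_1)})$.
\end{lemma}

For $0<\nu\le1$ we regularize \eqref{cp} by a term that dissipates the same free energy:
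\begin{equation}\label{reg}
\CT f+E\cdot\na_\xi f=Q(f,f)+\nu\na_\xi\cdot(\na_\xi f+\xi f).
\end{equation}
This has the form \eqref{lin} with $\sfa=A[f]+\nu I$, $\sfb=\nu\xi-\na_x\phi-\na_\xi\cdot A[f]$ and $\sfc=\na_\xi\cdot\sfb=\bar c[f]+3\nu$. Let $X=\na_\xi\log(f/f_*)$, so that $fX=\na_\xi f+\xi f$. Since $B(z)z=0$, the right-hand side of \eqref{reg} is $\na_\xi\cdot J$, where
\[
J=\int B(\xi-\xi')ff'(X-X')\,d\xi'+\nu fX .
\]
The entropy production is
\[
\CD(t,x)=\frac12\iint ff'B(\xi-\xi')(X-X')\cdot(X-X')\,d\xi d\xi'+\nu\int f|X|^2d\xi .
\]
The following construction is in the spirit of \cite{GH}.

\begin{lemma}\label{lem.loc}
Let $0\le f_0\le K\jv^{-m}$ and $\CH(f_0)\le H$. There is $\tau_0=\tau_0(K,H)\in(0,1]$, independent of $\nu$, such that \eqref{reg} has a weak solution on $[0,\tau_0]$ with $0\le f\le2K\jv^{-m}$. It satisfies
\begin{gather}
\pa_t\rho+\na_x\cdot j=0,\qquad \pa_tE=-\Pi j,\label{amp}\\
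\CT h+E\cdot\na_\xi h=E\cdot\xi g+\na_\xi\cdot\big(J\log(f/f_*)\big)-X\cdot J,\label{loch}\\
\CH(f(t))+\int_0^t\!\!\int\CD\,dxds=\CH(f_0).\label{H}
\end{gather}
\end{lemma}

\begin{proof}
Constants here depend on $K,H$. Let $\mathcal K$ be the set of $\tilde f$ with $0\le\tilde f\le2K\jv^{-m}$ and $\CH(\tilde f(t))\le H+1$ for a.e.\ $t\in[0,\tau_\nu]$. It is convex and closed in $L^1_{\rm loc}$. For $\tilde f\in\mathcal K$, let $f$ solve \eqref{reg} with $E$ and $Q(f,f)$ replaced by $\tilde E$ and $Q(\tilde f,f)$. By comparison,
\begin{equation}\label{grow}
0\le f\le Ke^{C_1t}\jv^{-m},
\end{equation}
with $C_1\ge1$ independent of $\nu$. Put $\tau_0=C_1^{-1}\log2$, and let $\tau_\nu\le\tau_0$.

The linear equation reads $\CT f=\na_\xi\cdot(f(\sfa X-\sfd))$, where
\[
\sfa=A[\tilde f]+\nu I,\qquad \sfd=\tilde E+(\na\cdot B)*\tilde g+B*(\xi\tilde g).
\]
Both kernels lie in $L^1+L^\infty$. Hence $\sfd$ is bounded, and $\iint f|\sfd|^2dxd\xi\le C$ by Lemma \ref{lem.co}(ii). The chain rule, with $\log s$ first replaced by $\log(s+\eps')$ and then $\eps'\to0$, gives
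\[
\CT h+fX\cdot(\sfa X-\sfd)=\na_\xi\cdot\big(\sfa(\na_\xi h+\xi h)-\sfd f\log(f/f_*)\big).
\]
Test this with $\varsigma_L$. By \eqref{cut} and Lemma \ref{lem.co}(ii), the terms containing derivatives of $\varsigma_L$ are bounded by $C\iint o_L\varsigma_L(h+f|\sfd|^2)$. Gronwall's lemma bounds $\iint h$ and $\iiint f|X|^2$. Dominated convergence then gives
\begin{equation}\label{Hlin}
\frac d{dt}\iint h=-\iint fX\cdot(\sfa X-\sfd)\le C\nu^{-1}.
\end{equation}
Integration of the equation in $\xi$ gives \eqref{amp}, and $\|j\|_2^2\le C\iint h$. Therefore $f\in\mathcal K$ if $\tau_\nu$ is small in terms of $\nu,K,H$.

The map $\tilde f\mapsto f$ has precompact range in $L^1_{\rm loc}$ by Lemma \ref{lem.reg}(i). It is continuous, because the coefficients depend continuously on $\tilde f$ in $L^2_{\rm loc}$ and the linear problem has a unique solution. The Schauder-Tychonoff theorem gives a fixed point.

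At the fixed point, $f(\sfa X-\sfd)=J-Ef$, $\int X\cdot J\,d\xi=\CD$ and $\int fX\,d\xi=j$. Thus \eqref{Hlin} and \eqref{amp} give \eqref{H}. The local identity becomes \eqref{loch}, because $f\log(f/f_*)=h+g$ and $fX=\na_\xi g+\xi g$. Since $\CH(f(\tau_\nu))\le H$, the construction can be repeated, with \eqref{grow} preserved, up to time $\tau_0$.
\end{proof}

\section{Basic Lemmas}\label{sec3}

Throughout this section, $f$ solves \eqref{reg} on $[0,T]$ and is obtained by repeated use of Lemma \ref{lem.loc}. We write $\CH_0=\CH(f_0)\le H$ and assume $0<\tau\le T$. No constant depends on $\nu$ or $T$.

The first two lemmas turn local smallness of the entropy into uniform smallness. The first is a variant of the averaging lemmas of \cite{DL,LPT}. For De Giorgi iterations based on averaging, see \cite{GIMV,Si}.

\begin{lemma}\label{lem.av}
Let the function $W$ and the measures $\mu_\beta$ have compact support in $\R^4\times\overline{\BB}_2$. Suppose that $0\le W\le1$ and
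\[
(\pa_t+\xi\cdot\na_x)W=\sum_{|\beta|\le2}\pa_\xi^\beta\mu_\beta,\qquad \|W\|_1+\sum_\beta\|\mu_\beta\|\le v .
\]
Then $|\{(t,x):\int W\,d\xi>v^\theta\}|\le Cv^{1+\theta}$ with $\theta=1/105$.
\end{lemma}

\begin{proof}
By Chebyshev's inequality we may assume that $v$ is small. Consider the dyadic piece of $W$ with $(t,x)$-frequency $|(\zeta_0,\zeta)|\sim\la\ge1$. Split it by the multiplier $\varphi((\zeta_0+\xi\cdot\zeta)/(\eta\la))$, where $\eta=\la^{-1/7}$.

For fixed frequency, the first part is supported on a set of velocities of measure at most $C\eta$. Hence its $\xi$-integral has squared $L^2$ norm at most $C\eta v$.

In the second part, divide the equation by $i(\zeta_0+\xi\cdot\zeta)$ and integrate by parts in $\xi$. After the frequency is rescaled by $\la$, the resulting multipliers have $H^3(\R^4)$ norm at most $C\la^{-1}\eta^{-6}=C\eta$. So their kernels have $L^1$ norm at most $C\eta$, and the $\xi$-integral of this part has $L^1$ norm at most $C\eta v$.

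Sum over $\la\ge v^{-1/5}$ and use Bernstein's inequality for the remaining frequencies. We get $\int W\,d\xi=W_0+W_1+W_2$ with
\[
\|W_0\|_\infty\le Cv^{1/5},\qquad \|W_1\|_1+\|W_2\|_2^2\le Cv^{1+3\theta}.
\]
Chebyshev's inequality concludes the proof.
\end{proof}

\begin{lemma}\label{lem.eps}
Given $K',H,\tau,\de>0$, there is $\eps_1>0$ with the following property. If $f\le K'\jv^{-m}$ and $\sup_{x_0}\int_{|x-x_0|\le2}\int h\,d\xi dx\le\eps_1$ on $[0,T]$, then
\begin{equation}\label{small}
\|\jv^kg(t)\|_\infty+\|E(t)\|_\infty\le\de\qquad\text{for }\tau\le t\le T .
\end{equation}
\end{lemma}

\begin{proof}
Constants here depend on $K',H,\tau$. Fix $\ell\in(0,\frac12]$ with $f_*\ge4\ell$ for $|\xi|\le2$. For $t_0\in[\tau/2,T]$ and $x_0\in\R^3$, put $r_i=1+2^{-i}$ and
\[
O_i=(t_0-\tfrac\tau4r_i,t_0]\times(x_0+\BB_{r_i})\times\BB_{r_i},\qquad v_i=|O_i\cap\{f<\ell r_i\}| .
\]
Then $v_0\le C\eps_1$. Let $u=(\ell r_i-f)_+$. Let $\chi$ be a cutoff which equals $1$ on $O_{i+1}$ and, for $t\le t_0$, vanishes outside $O_i$. Put $W=\chi u^2\mathbf 1_{t<t_0}$. By \eqref{lin},
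\[
(\pa_t+\xi\cdot\na_x)u^2=\na_\xi\cdot(\sfa\na_\xi u^2)+\sfb\cdot\na_\xi u^2-2\sfa\na_\xi u\cdot\na_\xi u-2\sfc fu .
\]
Since $\sfa$, $\na_\xi\sfa$, $\sfb$ and $\na_\xi\cdot\sfb$ are bounded on $O_0$, and $\sfc\ge0$, it follows that
\[
(\pa_t+\xi\cdot\na_x)W=\sum_{|\beta|\le2}\pa_\xi^\beta\mu_\beta-\mu,\qquad \|\mu_\beta\|\le C4^iv_i,\qquad \mu\ge2\chi\mathbf 1_{t<t_0}\,\sfa\na_\xi u\cdot\na_\xi u .
\]
The jump at $t_0$ is included in $\mu$. Integrating this identity gives $\|\mu\|\le\|\mu_0\|$. Thus Lemma \ref{lem.av} applies with $v=C4^iv_i$.

Take $(t,x)$ in the projection of $O_{i+1}$ with $\int W\,d\xi\le v^\theta$. On $\Sigma=\{\xi\in\BB_{r_{i+1}}:f<\ell r_{i+1}\}$ we have $u\ge\ell2^{-i-1}$, so $|\Sigma|\le C_24^iv^\theta$. Suppose first that $C_24^iv^\theta\le1$. Then $f\ge\ell$ on a subset of $\BB_1$ of measure at least $1$. By Lemma \ref{lem.co}(i), $\sfa\ge\ka I$ on $\BB_2$ at this point $(t,x)$. The embedding $H^1\subset L^6$ therefore gives
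\[
|\Sigma|\le C4^i|\Sigma|^{2/3}\int_{\BB_{r_{i+1}}}(u^2+\sfa\na_\xi u\cdot\na_\xi u)\,d\xi .
\]
Integrate over these $(t,x)$ and use Lemma \ref{lem.av} for the others. This yields
\[
v_{i+1}\le C4^i(4^iv^\theta)^{2/3}v+Cv^{1+\theta}\le C^{i+1}v_i^{1+2\theta/3}.
\]
If $C_24^iv^\theta>1$, the same bound follows from $v_{i+1}\le v_i$. Hence $v_i\to0$ when $\eps_1$ is small, and $f\ge\ell$ for $t\ge\tau/2$, $|\xi|\le1$.

By Lemmas \ref{lem.co}(i) and \ref{lem.reg}(i), $g$ now has a H\"older bound on $\{t\ge\tau,\ |\xi|\le R\}$ that does not depend on $\eps_1$. Also $\int_{|x-x_0|\le2}\int g^2\le C\eps_1$. So $g$ is uniformly small on this set when $\eps_1$ is small. For $|\xi|>R$ we have $\jv^k|g|\le CR^{k-m}$. Choose first $R$ and then $\eps_1$, and use \eqref{riesz} for $E$.
\end{proof}

In the next three lemmas we assume \eqref{small} with
\begin{equation}\label{d0}
(1+H)\de\le\de_0,
\end{equation}
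and we work on $[\tau,T]$. Then $f\le C\jv^{-k}$. The small number $\de_0$ and all constants in these lemmas depend only on $\ga,n,k,m$. Since $k>5$, we can fix $q\in[2,3)$ with $k>3+\frac{q+1}{q-1}$. We take $q=2$ if $k>6$.

Let $p=a+b\cdot\xi+\frac12c|\xi|^2$ be the orthogonal projection of $\log(f/f_*)$ onto the collision invariants in $L^2(\BB_3)$. Put
\[
U=(a,b,c),\qquad \FM_U=f_*e^p,\qquad w=\sqrt f-\sqrt{\FM_U},\qquad G=f-\FM_U,
\]
and $Z=|U|+|E|+|j|$. By \eqref{small} and Lemma \ref{lem.co}(ii),
\begin{equation}\label{Z}
\|Z(t)\|_\infty\le C\de,\qquad \|Z(t)\|_2^2\le C\CH_0 .
\end{equation}
The next estimate is a form of the entropy dissipation inequalities of \cite{De,CDH}. Under \eqref{small} it has a short proof.

\begin{lemma}\label{lem.D}
For a.e.\ $(t,x)$ and $0\le s<(k-4)/2$,
\begin{gather}
\int(\jv^\ga+\nu)\big(f|X-\na_\xi p|^2+\jv^2w^2\big)d\xi\le C\CD,\label{D1}\\
\Big(\int|J|\,d\xi\Big)^2+\Big(\int\jv^s|G|\,d\xi\Big)^2+\Big(\int\jv|G|\,d\xi\Big)^q\le C_s\CD.\label{D2}
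\end{gather}
\end{lemma}

\begin{proof}
A bar denotes the mean over $\BB_3$, where $f\ge\ka$. Let $Y=X-\tilde b-\tilde c\xi$, with constants chosen so that $\overline Y=0$ and $\overline{\xi\cdot Y}=0$. Since $B(z)e\cdot e=|z|^\ga|z\times e|^2$, the mean square over $\BB_3\times\BB_3$ of
\[
(\xi-\xi')\times(X-X')=(\xi\times Y+\xi'\times Y')-(\xi\times Y'+\xi'\times Y)
\]
is at most $C\CD$. The second bracket has mean zero in each variable separately, so it is orthogonal to the first. Its mean square is $\frac43\overline{|\xi|^2}\;\overline{|Y|^2}+2|\overline{\xi\otimes Y}|^2$. Thus $\overline{|Y|^2}\le C\CD$. By Poincar\'e's inequality, $\log(f/f_*)$ is within $C\sqrt\CD$ of a collision invariant in $H^1(\BB_3)$. The projection is bounded on $H^1(\BB_3)$, so
\begin{equation}\label{korn}
\|\log(f/f_*)-p\|_{H^1(\BB_3)}^2\le C\CD .
\end{equation}

Let $X_0=X-\na_\xi p$. Then $B(\xi-\xi')(X-X')=B(\xi-\xi')(X_0-X_0')$. Restricting $\xi'$ to $\BB_3$ in the definition of $\CD$, we get
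\[
\int fA[f\mathbf 1_{\BB_3}]X_0\cdot X_0\,d\xi\le4\CD+2\int_{\BB_3}fA[f]X_0\cdot X_0\,d\xi\le C\CD .
\]
By Lemma \ref{lem.co}(i), $\int\jv^\ga f|X_0|^2\le C\CD$. By \eqref{korn}, $|b|^2+|c|^2\le C(\CD+\int f|X|^2)$, so also $\nu\int f|X_0|^2\le C\CD$.

Next, $2\na_\xi w+(\xi-\na_\xi p)w=\sqrt fX_0$. Multiply by $\jv^l\xi w$, with $l=\ga$ or $l=0$, and integrate by parts. Since $\na_\xi\cdot(\jv^l\xi)\le3\jv^l$,
\[
\int\jv^l\big(\xi\cdot(\xi-\na_\xi p)-3\big)w^2d\xi\le\int\jv^{l+1}|w|\sqrt f|X_0|\,d\xi .
\]
The bracket is at least $\frac12\jv^2$ for $|\xi|\ge3$, and $\int_{\BB_3}w^2\le C\CD$ by \eqref{korn}. This proves \eqref{D1}. In particular $\int\jv^{-1}w^2\le C\CD$.

The first two terms in \eqref{D2} are bounded by the Cauchy-Schwarz inequality, using $|G|\le C\jv^{-k/2}|w|$ for the second. Interpolating this with $|G|\le C\jv^{-k}$ gives
\[
\jv|G|\le C\big(\jv^{-1}w^2\big)^{1/q}\big(\jv^{\frac{q+1}{q-1}-k}\big)^{1-1/q},
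\]
and H\"older's inequality bounds the third term.
\end{proof}

We now estimate the macroscopic part. The equations for $U$ are obtained by comparing coefficients, as in \cite{Guo-L}.

\begin{lemma}\label{lem.mac}
One can write $Z=Z_1+Z_2$ with $Z_1,Z_2\ge0$ so that
\[
y(t)=\|Z_1(t)\|_6^2+\|Z_2(t)\|_q^q\qquad\text{satisfies}\qquad\int_\tau^T\big(y+\|Z\|_4^4\big)dt\le C\CH_0 .
\]
If $n\equiv1$ and $q=2$, then also $\int_\tau^T\|\rho\|_2^2\,dt\le C\CH_0$.
\end{lemma}

\begin{proof}
We may assume $\CH_0>0$. Let $\CN=\CH_0+\int_\tau^T\|Z\|_4^4dt$, which is finite by \eqref{Z}. We write $r$ for any function with $\|r\|_{L^2_{t,x}}\le C\sqrt\CN$. Define
\[
\|u\|_Y=\inf_{u=u_1+u_2+u_3}\Big\{\|u_1\|_{L^2_tL^6_x}+\|u_2\|_{L^2_{t,x}}+\CN^{\frac12-\frac1q}\|u_3\|_{L^q_{t,x}}\Big\}.
\]
Convolution with a finite measure, multiplication by a bounded function, and $\Pi$ are bounded on $Y$ with their usual norms. Splitting at spatial frequency $1$ and using Sobolev's inequality gives
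\begin{equation}\label{sob}
\|u\|_Y\le C\|\na_xu\|_{L^2_tH^{-1}_x}\qquad\text{for }u\in L^2_{t,x}.
\end{equation}

Write $g=f_*p+G_1$. By \eqref{D2} and \eqref{H}, $\int|G_1|\,d\xi\le C(\sqrt\CD+Z^2)$ is of type $r$. So are $\int|J|\,d\xi$ and $|E|\int|g|\,d\xi$. Equation \eqref{reg} reads
\[
f_*(\CT p-E\cdot\xi)=-\CT G_1+\na_\xi\cdot(J-Eg).
\]
The bracket on the left is a cubic polynomial in $\xi$. Test with functions in $C_c^\infty(\R^3_\xi)$ that pick out its coefficients, and multiply by the bounded Lipschitz function $\rho_*^{-1}$. It follows that each of
\begin{equation}\label{mac}
\begin{gathered}
\na_xc,\qquad \na_xb+(\na_xb)^T+\pa_tc\,I,\\
\pa_tb+\na_xa+c\na_x\phi_*-E,\qquad \pa_ta+b\cdot\na_x\phi_*
\end{gathered}
\end{equation}
has the form $r+\pa_tr+\na_x\cdot r$. By \eqref{amp} and \eqref{D2}, we also have
\begin{equation}\label{fld}
\na_x\cdot E=\rho_*(a+\tfrac32c)+r,\qquad \pa_tE=-\Pi j+r,\qquad \|j-\rho_*b\|_Y\le C\sqrt\CN .
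\end{equation}
Multiply $U,E,j$ by $\min\{1,\operatorname{dist}(t,\R\setminus[\tau,T])\}$, keeping their names. By \eqref{Z}, this changes the functions and the equations only by terms of type $r$. Now $U,E\in L^2(\R^4)$, \eqref{fld} holds on $\R^4$, and the expressions \eqref{mac} are bounded in $H^{-1}(\R^4)$ by $C\sqrt\CN$. Let $S=\varphi(-i\pa_t/N)$ with $N\ge1$.

\emph{High time frequencies.} The first order part of \eqref{mac} has an injective symbol at every $(\zeta_0,\zeta)\ne0$. Indeed, for $\zeta\ne0$ the first three components determine $c$, $b$, $a$ in turn, and for $\zeta=0$ the last three do. So the symbol has a smooth left inverse, homogeneous of degree $-1$. Multiply this inverse by $1-\varphi(2|(\zeta_0,\zeta)|/N)$. The resulting operator maps $H^{-1}$ to $L^2$ uniformly in $N$. By dyadic decomposition, its kernel has $L^1$ norm at most $C/N$. Likewise, $(1-S)\pa_t^{-1}$ is a convolution in time with a kernel of $L^1$ norm $C/N$. Hence \eqref{mac} and \eqref{fld} give
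\begin{equation}\label{high}
\|(1-S)(U,E)\|_Y\le C\sqrt\CN+CN^{-1}\|(U,E)\|_Y .
\end{equation}
Fix $N$ so that $CN^{-1}\le\frac12$.

\emph{Low time frequencies.} The operators $S$ and $\pa_tS$ map $H^{-1}(\R^4)$ to $L^2_tH^{-1}_x$, and they commute with functions of $x$. Use the first expression in \eqref{mac} and the traceless part of the second. Since $|\zeta\otimes\hat b+\hat b\otimes\zeta-\frac23(\zeta\cdot\hat b)I|^2\ge2|\zeta|^2|\hat b|^2$, \eqref{sob} gives
\[
\|Sc\|_Y+\|Sb\|_Y+\|\pa_tSb\|_Y\le C\sqrt\CN .
\]
By the third expression in \eqref{mac}, $F=\na_xSa-SE$ is then bounded in $Y+L^2_tH^{-1}_x$ by $C\sqrt\CN$. By \eqref{fld},
\[
(\rho_*-\De_x)Sa=-\na_x\cdot F-\tfrac32\rho_*Sc+r .
\]
Let $\La=\sup\rho_*$ and $\CG=(\La-\De_x)^{-1}$. The kernel of $\CG$ is positive with mass $1/\La$, and both $\CG$ and $\na_x\CG$ map $Y+L^2_tH^{-1}_x$ to $Y$. Therefore
\[
\|Sa\|_Y\le\|\CG((\La-\rho_*)Sa)\|_Y+C\sqrt\CN\le(1-\La^{-1}\inf\rho_*)\|Sa\|_Y+C\sqrt\CN .
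\]
This bounds $Sa$, and hence $\na_x\cdot SE$, in $Y$. Since $E$ is a gradient,
\[
SE=\CG\big(\La\na_xSa-\La F-\na_x\na_x\cdot SE\big),
\]
which bounds $SE$ as well.

Together with \eqref{high} and \eqref{fld}, this gives $\|Z\|_Y\le C\sqrt\CN$. The three parts of $Z$ in the definition of $Y$ may be taken nonnegative. Call the first $Z_1$ and the sum of the other two $Z_2$. Since $Z\le C\de$ and $q\ge2$, we get $\int y\,dt\le C\CN$. Moreover, by \eqref{Z} and \eqref{d0},
\[
\|Z\|_4^4\le C\big(\|Z\|_3^2\|Z_1\|_6^2+\de\|Z_2\|_q^q\big)\le C\de_0^{2/3}y .
\]
For small $\de_0$ it follows that $\CN\le2\CH_0$, which proves the first assertion.

If $n\equiv1$ and $q=2$, all operators above are Fourier multipliers and $j-b$ is of type $r$. The proof that $\|(U,E)\|_Y\le C\sqrt\CN$ then applies with $\|\na_x\cdot\|_{L^2_tH^{-1}_x}$, the norm on the right of \eqref{sob}, in place of $\|\cdot\|_Y$. By \eqref{fld}, both $\na_x\cdot E$ and its gradient are bounded in $L^2_tH^{-1}_x$ by $C\sqrt\CN$. This bounds $\rho$ in $L^2_{t,x}$.
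\end{proof}

The next lemma controls large velocities uniformly in time. Polynomial barriers for the Landau equation without a field appear in \cite{CSS,HST}. Here the barrier is built from the screened energy.

\begin{lemma}\label{lem.tail}
If $f(\tau)\le2K\jv^{-m}$, then $f\le C_0(1+K)e^{C_0H}\jv^{-m}$ on $[\tau,T]$.
\end{lemma}

\begin{proof}
Let $V=|\xi|\ge R_0$ with $R_0$ large, and put
\[
\Ga_V(x)=\frac{e^{-|x|/V}}{4\pi|x|},\qquad \psi=-\Ga_V*\rho=-\sum_i\pa_{x_i}\Ga_V*E_i,\qquad \CE=\tfrac12V^2-\phi_*-\psi .
\]
Direct computation gives
\[
V^{-1}\Ga_V\le|\na\Ga_V|,\qquad \|\na\Ga_V\|_{6/5}=CV^{1/2},\qquad V^i|\pa_V^i\na\Ga_V|\le C|x|^{-2}\quad(i=0,1,2).
\]
By \eqref{riesz} with $q=2$ and \eqref{d0}, $V^i|\pa_V^i\psi|\le C\de_0^{1/3}$ for $i=0,1,2$. Also $\na_x\psi=E-V^{-2}\Ga_V*E$, and $\pa_t\psi=\sum_i\pa_{x_i}\Ga_V*j_i$ by \eqref{amp}. Hence
\[
\dot\CE:=(\CT+E\cdot\na_\xi)\CE=V^{-2}\xi\cdot(\Ga_V*E)-\sum_i\pa_{x_i}\Ga_V*j_i-\na_x\phi\cdot\na_\xi\psi .
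\]
The first two terms together are bounded by $|\na\Ga_V|*(Z_1+Z_2)$. Use H\"older's inequality for $Z_1$, \eqref{riesz} for $Z_2$, and then Young's inequality. For every $\eta>0$ we obtain
\begin{equation}\label{key}
|\dot\CE|\le C\big(V^{1/2}y^{1/2}+y^{1/3}+\de_0^{1/3}V^{-1}\big)\le\big(\eta+C\de_0^{1/3}\big)V^{-1}+C_\eta V^2y .
\end{equation}

Let $\bar f=\La(t)\CE^{-m/2}$. This function is radial in $\xi$, and
\[
\pa_V\bar f=-mV^{-1}(1+O(V^{-2}))\bar f,\qquad |\pa_V^2\bar f|\le CV^{-2}\bar f .
\]
By Lemma \ref{lem.co}(i), $V^{-2}A[f]\xi\cdot\xi\le CV^\ga$. For $-3<s\le0$ we have $|\cdot|^s*\FM=V^s(1+o(1))$ as $V\to\infty$, and $|\cdot|^s*\langle\cdot\rangle^{-k}\le CV^s$. So \eqref{small} gives
\[
\operatorname{tr}A[f]=V^{\ga+2}\big(2\rho_*+O(\de)+o(1)\big),\qquad \bar c[f]=V^\ga\big(2(\ga+3)\rho_*+O(\de)+o(1)\big).
\]
For $\ga=-3$ the second formula holds because $f\le CV^{-k}$. Therefore, for large $R_0$ and small $\de_0$,
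\[
Q(f,\bar f)=\big(-2(m-\ga-3)\rho_*+O(\de)+o(1)\big)V^\ga\bar f\le-(\inf\rho_*)V^{-3}\bar f .
\]
Also $\na_\xi\cdot(\na_\xi\bar f+\xi\bar f)=(3-m+O(V^{-2}))\bar f\le0$. On the other hand, \eqref{key} with $\eta$ and $\de_0$ small gives
\[
(\CT+E\cdot\na_\xi)\bar f=\Big(\frac{\La'}\La-\frac m2\frac{\dot\CE}\CE\Big)\bar f\ge\Big(\frac{\La'}\La-C_3y-(\inf\rho_*)V^{-3}\Big)\bar f .
\]
Choose $\La(t)=C_4(1+K)\exp(C_3\int_\tau^ty\,ds)$. Then $\bar f$ is a supersolution, in $|\xi|>R_0$, of the linear equation \eqref{lin} satisfied by $f$. For large $C_4$ we have $f\le\bar f$ at $t=\tau$, and also for $R_0\le|\xi|\le R_0+1$ by \eqref{small}. The comparison principle, applied to $(f-\bar f)_+\mathbf 1_{|\xi|>R_0}$, gives $f\le\bar f$ for $|\xi|\ge R_0$. Since $\int y\,dt\le CH$, and $f\le C$ for $|\xi|\le R_0$, the lemma follows.
\end{proof}

The last lemma is needed only in case (B). For $L\ge3$, let $\Upsilon(s)$ be either $\varphi(\log s/\log L)$ or $1-\varphi(\log s/\log L)$. For $x_0\in\R^3$ put
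\[
\om(x)=\Upsilon(\langle x-x_0\rangle),\qquad \CH_\om(t)=\int\om\Big(\int h\,d\xi+\frac12|E|^2\Big)dx,\qquad \eta=(\log L)^{-1/3}.
\]

\begin{lemma}\label{lem.flux}
Let $n\equiv1$, $k>17$, and $f\le K'\jv^{-m}$ on $[0,T]$. There is $C=C(K',H)$ such that:

\noindent{\rm(i)} $\CH_\om(t)\le\CH_\om(s)+C\eta(t-s)$ for $0\le s\le t\le T$;

\noindent{\rm(ii)} if \eqref{small} and \eqref{d0} hold, then $\CH_\om(t)\le\CH_\om(\tau)+C\eta$ for $\tau\le t\le T$.
\end{lemma}

\begin{proof}
Take $x_0=0$ and let $\varpi=(\jx\log L)^{-1}\mathbf 1_{\jx\le L^2}$. Then
\[
|\na\om|+|\na^2\om|\le C\varpi,\qquad \|\varpi\|_\infty+\|\varpi\|_3+\|\jx^{-1}\varpi\|_{3/2}\le C\eta .
\]
Since $h\le C\jv^{2-m}$ and $m>17$, H\"older's inequality gives $\int\jv^4h\,d\xi\le C(\int h\,d\xi)^{2/3}$. Hence
\begin{equation}\label{mom}
\iint\varpi\jv^4h\,dxd\xi\le C\eta .
\end{equation}
We shall use the bilinear form
\begin{equation}\label{form}
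\CB(u,v)=\int\om\,\Pi u\cdot(I-\Pi)v\,dx=-\int(\De^{-1}\na\cdot u)\,\na\om\cdot(I-\Pi)v\,dx .
\end{equation}
By Sobolev's inequality, $|\CB(u,v)|\le C\eta\|u\|_2\|v\|_2$.

(i) By \eqref{loch}, \eqref{amp} and \eqref{mom},
\[
\frac d{dt}\CH_\om=\iint h\,\xi\cdot\na\om+\CB(E,j)-\int\om\CD\le C\eta .
\]

(ii) Here $q=2$. Write $r$ for any function bounded by $C$ in $L^2([\tau,T]\times\R^3)$. Examples are $\sqrt\CD$, $Z^2$ and $\int\jv^6|G|\,d\xi$, as well as $\rho$ and $\na_xE$ by Lemma \ref{lem.mac}. The same lemma gives
\[
\|\varpi Z\|_{L^2_{t,x}}+\|\varpi\,\Pi j\|_{L^2_{t,x}}\le C\eta .
\]
Call a term \emph{negligible} if its integral over $[\tau,t]\times\R^3$ is $O(\eta)$. In particular, anything bounded by $\eta r^2+\varpi Z|r|+\jx^{-1}\varpi Z^2$ is negligible.

\emph{The kinetic flux.} Fast particles require a cutoff in phase space. Let $\Om=\Upsilon((1+|x|^2+|\xi|^8)^{1/2})$. Then $\na_\xi\Om$ is parallel to $\xi$, and
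\begin{gather*}
|\Om-\om|\le C\varpi\min\{\jv^4,\jx^{-1}\jv^8\},\qquad |\na_x\Om-\na\om|\le C\varpi\jx^{-1}\jv^4,\\
|\na_x\Om|\le C\min\{\varpi,\eta\jv^{-4}\},\qquad |\na_\xi\Om|\le C\min\{\varpi\jv^3,\eta\jv^{-1}\}.
\end{gather*}
Since $\Om$ is constant outside a compact set, \eqref{loch} and \eqref{Hlin} give
\[
\frac d{dt}\iint\Om h=\iint\Big\{h\,\xi\cdot\na_x\Om+hE\cdot\na_\xi\Om+\Om E\cdot\xi g-\Om X\cdot J-\log\frac f\FM\;J\cdot\na_\xi\Om\Big\}.
\]
Denote the $\xi$-integrals of the five terms, with their signs, by $I_1,\dots,I_5$.

For $I_1$ we use the decomposition
\[
h=\Big(f\log\frac f{\FM_U}-f+\FM_U\Big)+pG+\frac12\FM p^2+O\big(Z^3e^{-|\xi|^2/8}\big).
\]
The bracket lies between $0$ and $C\jv^2w^2$, so by \eqref{D1} it contributes $O(\eta\CD)$. The second and fourth terms contribute $O(\varpi Z|r|)$. Since $\frac12\int\xi\FM p^2d\xi=(a+\frac52c)b$, we find that $I_1=(a+\frac52c)b\cdot\na\om$ up to negligible terms.

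Next, $|\sqrt f-\sqrt\FM|\le|w|+CZe^{-|\xi|^2/8}$ and $w^2\le|G|$. So Lemma \ref{lem.co}(ii) gives
\[
|I_2|\le C\varpi Z\Big(\int\jv^5|G|\,d\xi+Z^2\Big).
\]
Writing $g=G+(\FM_U-\FM)$, we get
\[
|I_3-\om E\cdot j|\le C\varpi Z\int\jv^5|G|\,d\xi+C\jx^{-1}\varpi Z^2 .
\]

In $I_4$, symmetrize in $(\xi,\xi')$. On the region $|\xi'|\le|\xi|$ write $\Om X-\Om'X'=\Om(X-X')+(\Om-\Om')X'$. The first part and the $\nu$-term are nonpositive. Since $\int_{|\xi|\ge|\xi'|}|B(\xi-\xi')|\jv^8f\,d\xi\le C\langle\xi'\rangle^{-3}$, the Cauchy-Schwarz inequality and \eqref{D1} give
\[
I_4\le C\varpi\sqrt\CD\Big(\int\jv^{-3}f|X|^2d\xi\Big)^{1/2}\le C\varpi\big(\CD+Z\sqrt\CD\big).
\]
Finally, by the Cauchy-Schwarz inequality, Lemma \ref{lem.co} and \eqref{D1},
\[
|I_5|^2\le C\CD\int(\jv^\ga+\nu)\jv^4(\sqrt f-\sqrt\FM)^2|\na_\xi\Om|^2d\xi\le C\CD\big(\eta^2\CD+\varpi^2Z^2\big).
\]

Let $P=\frac13\int|\xi|^2g\,d\xi$. Then $P=a+\frac52c+r$ and $j=b+r$. Using \eqref{mom} to replace $\Om$ by $\om$ at the times $\tau$ and $t$, we conclude that
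\begin{equation}\label{kin}
\Big[\iint\om h\Big]_\tau^t\le\int_\tau^t\!\!\int(\om E+P\na\om)\cdot j\,dxds+C\eta .
\end{equation}

\emph{The remaining flux is a time derivative.} Let $\vartheta=P-\frac53\rho$. We have
\[
\int\xi\otimes\xi\,g\,d\xi=PI+r,\qquad \int(|\xi|^2-5)\xi g\,d\xi=r,\qquad \rho E=\na_x\cdot\big(E\otimes E-\tfrac12|E|^2I\big).
\]
So the moments of \eqref{reg} against $\xi$ and $|\xi|^2-5$ read
\[
\pa_tj=E-\na_xP-\nu j+\na_x\cdot r,\qquad \pa_t\vartheta=r+\na_x\cdot r .
\]
The following differentiations are justified by mollification in $x$. First,
\[
\frac d{dt}\CB(j,j)=\int(\om E+P\na\om)\cdot(I-\Pi)j\,dx-2\nu\CB(j,j)+\CB(\na\cdot r,j)+\CB(j,\na\cdot r).
\]
Here $\nu|\CB(j,j)|\le C\eta\int\CD\,dx$, because $j=\int fX\,d\xi$. By \eqref{form} and the identity $\|\na(I-\Pi)(\om\Pi j)\|_2=\|\na\om\times\Pi j\|_2$, the last two terms are bounded by $C\|r\|_2(\|\varpi j\|_2+\|\varpi\Pi j\|_2)$. Thus the last three terms have time integral $O(\eta)$. Second, by \eqref{amp},
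\begin{multline*}
\frac d{dt}\int\Big(\frac\om2|E|^2+\vartheta E\cdot\na\om\Big)dx=-\int(\om E+P\na\om)\cdot\Pi j\,dx\\
+\frac53\int\rho\,\na\om\cdot\Pi j\,dx+\int(E\cdot\na\om)\,\pa_t\vartheta\,dx .
\end{multline*}
The last two terms are negligible, because $\rho$ and $\na_xE$ are of type $r$. Subtracting the two identities gives
\[
\int_\tau^t\!\!\int(\om E+P\na\om)\cdot j\,dxds=\Big[\CB(j,j)-\int\vartheta E\cdot\na\om-\frac12\int\om|E|^2\Big]_\tau^t+O(\eta).
\]
The first two terms in the bracket are $O(\eta)$, since $j,\vartheta,E$ are bounded in $L^\infty_tL^2_x$. Together with \eqref{kin}, this proves (ii).
\end{proof}

\section{Global existence}\label{sec4}

\noindent{\bf Proof of Theorem \ref{thm}.} We proceed in four steps. It suffices to treat small $\tau$ and $\de$. We assume \eqref{d0} and $\tau\le\tau_0(K,H)$. In Step 4, $\tau$ is further restricted in terms of $K,H$ only.

\medskip
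\noindent{\bf Step 1.} We solve \eqref{reg} globally. Let $K_1=C_0(1+K)e^{C_0H}$ be the bound in Lemma \ref{lem.tail}, with $C_0\ge2$. Put $K'=2K_1$, and take $\eps_1$ from Lemma \ref{lem.eps}. In case (A) let $\eps=\eps_1$. The entropy hypothesis of Lemma \ref{lem.eps} then holds at all times by \eqref{H}.

In case (B), use the compactly supported weights $\om$, which equal $1$ on $\{|x-x_0|\le2\}$. Fix $L$ so that $C\eta\le\eps_1/4$ in Lemma \ref{lem.flux}. Initially $h\le C\jv^2|g|\le C\jv^{2-m}$. Splitting the kernel $|x|^{-2}$ at the radii $R^{-1}$ and $R$ gives
\[
\|E(0)\|_\infty\le C(R^{-1/2}+R^5\eps)\qquad\text{for every }R\ge1 .
\]
So we can choose $\eps$ such that $\CH_\om(0)\le\eps_1/4$ for all $x_0$.

Suppose that a solution has been constructed on $[0,T]$, $T\ge\tau$, with
\begin{equation}\label{ind}
f\le K_1\jv^{-m},\qquad\text{and in case (B)}\quad\sup_{x_0}\CH_\om\le\tfrac34\eps_1 .
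\end{equation}
By Lemmas \ref{lem.loc} and \ref{lem.flux}(i) this is true for $T=\tau$, with $f\le2K\jv^{-m}$ on $[0,\tau]$. Lemma \ref{lem.loc} extends $f$ to $T'=T+\tau_0(K_1,H)$ with $f\le K'\jv^{-m}$. In case (B), Lemma \ref{lem.flux}(i) gives $\CH_\om\le\eps_1$ on $[0,T']$. In both cases Lemma \ref{lem.eps} yields \eqref{small} on $[\tau,T']$. Lemmas \ref{lem.tail} and \ref{lem.flux} then restore \eqref{ind} on $[0,T']$.

By induction we obtain a global solution $f^\nu$ that satisfies (i) of the theorem, and \eqref{small} for all $t\ge\tau$. It also satisfies \eqref{decay}. Indeed, $\int|g|\,d\xi\le C\min\{1,Z+\sqrt\CD\}$, and
\[
\int Z^{10/3}dx\le C\big(\|Z\|_2^{4/3}\|Z_1\|_6^2+\|Z_2\|_q^q\big)\le C(1+H)y .
\]

\medskip
\noindent{\bf Step 2.} We let $\nu\to0$. By the equation, a subsequence satisfies $f^\nu(t)\rightharpoonup f(t)$ weak-$*$, locally uniformly in $t$. Moreover, $(\pa_t+\xi\cdot\na_x)f^\nu$ is a sum of $\xi$-derivatives, of order at most two, of functions that are locally bounded uniformly in $\nu$. In this situation the averages $\int f^\nu\chi\,d\xi$, $\chi\in C_c^\infty$, are precompact in $L^2_{\rm loc}$ by the averaging lemma of \cite{DL}. Together with the bounds in (i), this shows that $A[f^\nu]$, $\na_\xi\cdot A[f^\nu]$, $\rho^\nu$ and $E^\nu$ converge in $L^2_{\rm loc}$. Hence $f$ solves \eqref{cp}. Assertion (i), \eqref{small} and \eqref{decay} pass to the limit by convexity.

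For $t\ge\tau$ we have $A[f^\nu]\ge\ka\si$, so $\na_\xi f\in L^2_{\rm loc}$ there. By Lemma \ref{lem.reg}(i), $g$ is uniformly continuous on $\{t\ge\tau+1,\ |\xi|\le R\}$ for each $R$. Then \eqref{decay} forces $\sup_{x,|\xi|\le R}|g(t)|\to0$. With (i) and \eqref{riesz}, we obtain $\|\jv^kg(t)\|_\infty+\|E(t)\|_\infty\to0$.

In case (B) it follows that $\CH_\om(t)\to0$ for the compactly supported weight $\om$. Lemma \ref{lem.flux} and convexity give $\CH_{1-\om}(t)\le\CH_{1-\om}(0)+C\eta$ for all $t$. Letting $t\to\infty$ and then $L\to\infty$, we get $\CH(f(t))\to0$.

\medskip
\noindent{\bf Step 3.} We prove regularity, using the change of variables of \cite{CSS} as in \cite{HS,HST}. From now on constants may depend on the solution. Suppose that $A[f]\ge\ka\si$ and $\na_\xi f\in L^2_{\rm loc}$ for $t\ge t_1$. By Step 2 this holds with $t_1=\tau$.

Let $z_0=(t_0,x_0,\xi_0)$ with $t_0\ge t_1+s$ and $0<s\le1$. Put $\mathsf S=\si(\xi_0)^{1/2}$ and $\varrho=\frac12\sqrt s\,\langle\xi_0\rangle^{-N}$, where $N\ge2$. On $\CQ_1$ consider
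\begin{equation}\label{resc}
f\big(t_0+\varrho^2t,\ x_0+\varrho^2t\xi_0+\varrho^3\mathsf Sx,\ \xi_0+\varrho\mathsf S\xi\big).
\end{equation}
Its equation has diffusion matrix $\mathsf S^{-1}A[f]\mathsf S^{-1}$, which is uniformly comparable to $I$. The drift is multiplied by the bounded matrix $\varrho\mathsf S^{-1}$, and the source is $\varrho^2\bar c[f]f$. So Lemma \ref{lem.reg}(i) gives $\beta\in(0,1)$ and $N_1\ge1$ such that
\begin{equation}\label{hol}
|f(z)-f(\tilde z)|\le C(\jv/s)^{N_1}|z-\tilde z|^\beta\qquad\text{if }t,\tilde t\ge t_1+s,\ |z-\tilde z|\le1 .
\end{equation}
Interpolation with (i) gives $|f(z)-f(\tilde z)|\le C_s\jv^{-4}|z-\tilde z|^{\beta'}$ for some $\beta'>0$. Hence $A[f]$ and $\bar c[f]$ are uniformly H\"older continuous on $\{t\ge t_1+s\}$. By \eqref{riesz} and Lemma \ref{lem.st}, so is $\na_x\phi$. For large $N$, the nondivergence form of the equation for \eqref{resc} therefore satisfies the hypotheses of Lemma \ref{lem.reg}(ii), uniformly in $z_0$.

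That estimate applies to $f$ by approximation. Mollify $A[f]$, $\na_x\phi$, the source $\bar c[f]f$ and the datum at time $t_1$, and solve the linear problem. The solutions are smooth by hypoellipticity. They converge to $f$ by uniqueness for \eqref{lin}, and the convergence is locally uniform by Lemma \ref{lem.reg}(i). Thus $f$ is classical for $t>t_1$, and (ii) is proved.

\medskip
\noindent{\bf Step 4.} We prove (iii). Let
\[
\CL=\pa_t+\xi\cdot\na_x+(\na_x\phi-\nu\xi)\cdot\na_\xi-(A[f^\nu]+\nu I):\na_\xi^2,
\]
with $\phi$ the potential of $f^\nu$. Then $0\le\CL f^\nu\le C$. For some $\La=\La(K,H)$ we have $\CL(1-|\xi|^2-\La t)\le0$ on $\{|\xi|\le1,\ t\le\tau\}$. We require $\La\tau\le\frac12$. By comparison, $f^\nu\ge\frac14\inf_{x,|\xi|\le1}f_0$ for $|\xi|\le\frac12$ and $t\le\tau$. So Step 3 applies with $t_1=0$. Comparison also gives $f\le C_l\jv^{-l}$ for every $l$, on bounded time intervals.

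Let $\mathsf q=|x-x_0|^2+|\xi-\xi_0|^2$. Then $|\CL\mathsf q|\le C(\mathsf q+\langle\xi_0\rangle^2)$. For $0<s\le1$, compare $f^\nu$ with
\[
f_0(x_0,\xi_0)\pm C\big\{s^{\al/2}+s^{\al/2-1}e^{Ct}(\mathsf q+C\langle\xi_0\rangle^2t)\big\}
\]
and evaluate at $(s,x_0,\xi_0)$. This gives
\begin{equation}\label{init}
|f(s,x,\xi)-f_0(x,\xi)|\le C\jv^2s^{\al/2}.
\end{equation}
Use \eqref{hol} when both times exceed $|z-\tilde z|^{\beta/(2N_1)}$, and \eqref{init} otherwise. It follows that the H\"older bounds of Step 3 hold uniformly up to $t=0$, with a smaller exponent.

Now apply Lemma \ref{lem.reg}(ii) to the function \eqref{resc} minus $f(z_0)$, with $s=\min\{1,t_0\}$. By \eqref{init} and the rapid decay of $f$, this function is bounded by $C_ls^{\al/4}\langle\xi_0\rangle^{-l}$. The source has H\"older norm at most $C_l\varrho^2\langle\xi_0\rangle^{-l}$. Hence, on bounded time intervals,
\begin{equation}\label{grad}
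|\na_\xi f|\le C_l\,t^{-1/2+\al/4}\jv^{-l}\qquad\text{for every }l .
\end{equation}

Let $\tilde f$ be another solution with $\na_\xi\tilde f\in L^2_{\rm loc}$, and suppose that $\tilde f=f$ on $[0,t_2]$ for some $t_2\ge0$. By comparison, $\tilde f$ decays faster than any power of $\jv$. Comparison with a multiple of $1-4|\xi|^2-\tilde\La(t-t_2)$ gives $A[\tilde f]\ge\ka\jv^{-3}I$ on some interval $[t_2,t_3]$. The difference $u=\tilde f-f$ satisfies
\begin{gather*}
\CT u+\tilde E\cdot\na_\xi u=Q(\tilde f,u)+\na_\xi\cdot\mathsf F,\\
\mathsf F=A[u]\na_\xi f-f\,\na_\xi\cdot A[u]-f(\tilde E-E).
\end{gather*}
By Lemma \ref{lem.co}(ii), $\jv^lu\in L^\infty_tL^2_{x,\xi}$ for every $l$. Let $e(t)=\|\jv^3u\|_2^2+\|\tilde E-E\|_2^2$. Since $B,\na B\in L^1+L^\infty$, \eqref{grad} gives $\|\jv^{9/2}\mathsf F\|_2^2\le Ct^{-1+\al/2}e$.

Test the equation with $\jv^6u$, and use \eqref{amp}, which holds for both solutions. On $[t_2,t_3]$ we obtain
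\[
\frac{de}{dt}+\ka\|\jv^{3/2}\na_\xi u\|_2^2\le Ce+C\|\jv^{9/2}\mathsf F\|_2^2\le Ct^{-1+\al/2}e .
\]
By Gronwall's lemma, $u=0$ on $[t_2,t_3]$. The set of admissible $t_2$ is closed by weak continuity, so $\tilde f=f$ for all time. The proof of Theorem \ref{thm} is complete. \qed

\end{document}
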